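\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pia}{\Pi\mathrm{A}}
\newcommand{\ptor}{\mathcal{PI}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{Generating the palindromic Torelli group by folding a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{palindromic Torelli group} $\ptor_n$ is formed by the automorphisms of the free group $F_n$ that send every generator to a palindrome and induce the identity on $\Z^n$. Fullarton proved that it is generated by doubled commutator transvections and separating $\pi$-twists. We give a short, self-contained proof of this theorem. We let palindromic automorphisms move $n+1$ points on a line, and find the stabiliser of one configuration by repeatedly folding the line at one of the points. The proof uses no simplicial complexes and no presentation of an automorphism group or a congruence subgroup, and it treats all ranks alike.
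\end{abstract}

\section{Introduction}

Fix a basis $X=\{x_1,\dots,x_n\}$ of the free group $F_n$. A \emph{palindrome} is a word on $X^{\pm1}$ that is unchanged when its letters are written in the opposite order. The automorphisms of $F_n$ sending every $x_i$ to a palindrome form the \emph{palindromic automorphism group} $\pia_n$. This group was defined and finitely presented by Collins \cite{Collins}, and its geometry was studied by Glover--Jensen \cite{GJ}.

Our subject is the kernel $\ptor_n$ of the natural map $\pia_n\to\mathrm{GL}(n,\Z)$, called the \emph{palindromic Torelli group}. Fullarton \cite{Fullarton} singled out two families of its elements, whose definitions we recall in Section~2, and proved the following theorem. The purpose of this paper is to give an elementary proof of it.

\begin{maintheorem}[Fullarton]\label{main}
For every $n\ge3$, the doubled commutator transvections and the separating $\pi$-twists together generate $\ptor_n$.
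\end{maintheorem}

As is shown in \cite{Fullarton}, Theorem~\ref{main} and Collins' presentation yield a finite presentation of the level 2 congruence subgroup $\Gamma_n[2]$ of $\mathrm{GL}(n,\Z)$.

\head{A comparison with earlier proofs}
Fullarton's proof follows a method of Day--Putman \cite{DP}. He constructs a complex on which $\ptor_n$ acts, and proves it simply-connected using Collins' presentation and generating sets for stabilisers found by Stallings folding. A theorem of Charney \cite{Charney} gives the connectivity of the quotient, and a theorem of Armstrong \cite{Armstrong} and a Birman exact sequence then provide the inductive step for $n\ge4$. The case $n=3$ needs a second complex, from which $\Gamma_3[2]$ is presented by the method of Brown \cite{Brown}.

One may instead find normal generators for $\ptor_n$ by lifting the relators of a presentation of $\Gamma_n[2]$. Such a presentation was obtained independently by Kobayashi \cite{Kobayashi} and, as reported in \cite{Fullarton,Kobayashi}, by Margalit--Putman. The work then lies in the presentation. Kobayashi also applies Brown's method to two complexes, one for $n=3$ and one for $n\ge4$, with a long calculation in rank three.

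The proof below relies on none of these results. Its induction starts at the trivial group $\ptor_1$, and its one geometric ingredient is that an interval is a fundamental domain for the group generated by the reflections in its endpoints.

\head{Approach of the paper}
We extend palindromic automorphisms to the free product of $n+1$ groups of order two. The standard generators then act on configurations of $n+1$ points of $\Z$ by making one point jump over another, as in the familiar grasshopper puzzles. Folding the line at an interior point shrinks a configuration. We show that, in a suitable sense, the result of folding as long as possible does not depend on the choices made. This determines the stabiliser of $(0,\dots,0,1)$, and reduces Theorem~\ref{main} in rank $n$ to rank $n-1$.

Several ingredients are borrowed. The link between palindromic automorphisms and free products appears in Jensen--McCammond--Meier \cite[Section 6]{JMM}. Bregman--Fullarton \cite{BF} saw that a separating $\pi$-twist becomes a product of doubled commutator transvections in the hyperelliptic subgroup of $\mathrm{Out}(F_n)$, and the case $i=0$ of relation (R3) below is a version of their observation. Finding relations by shortening an integer vector goes back to Nielsen and Magnus; see Silvester's argument in \cite[\S10]{Milnor}. The induction in Proposition~\ref{unique} is that of Newman's diamond lemma \cite{Newman}. What we believe to be new is the folding argument of Section~4, which replaces both the complexes and the case analysis usual in such reductions.

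\head{Conventions}
Automorphisms are composed from right to left, and $[g,h]$ means $ghg^{-1}h^{-1}$. We use the same symbol for an automorphism and for its image in a quotient group.

\head{Outline of the paper}
Section~2 passes to the free product and records three relations. Section~3 introduces configurations and deduces Theorem~\ref{main} from a statement about a stabiliser. Section~4 proves that statement.

\section{Palindromes and involutions}

Let $w^{\rev}$ denote the word $w$ read backwards, and let $\iota\in\aut(F_n)$ invert every $x_i$. Then $w^{\rev}=\iota(w)^{-1}$. It follows that $\pia_n$ is the centraliser of $\iota$, and that its members commute with reversal.

\head{The generators}
A \emph{$\pi$-basis} $y_1,\dots,y_n$ is the image of $x_1,\dots,x_n$ under a member of $\pia_n$. Following \cite{Fullarton}, we associate two elements of $\ptor_n$ to each $\pi$-basis. The \emph{doubled commutator transvection} is given by
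\[ y_1\mapsto [y_2,y_3]^{\rev}\,y_1\,[y_2,y_3], \]
and the \emph{separating $\pi$-twist} is given by
\[ y_1\mapsto d^{\rev}y_1d,\qquad y_2^{-1}\mapsto d^{\rev}y_2^{-1}d,\qquad y_3\mapsto d^{\rev}y_3d, \]
where $d=y_1^{-1}y_2^{-1}y_3^{-1}y_1y_2y_3$. In both cases the remaining $y_i$ are fixed.

Let $\D_n\le\ptor_n$ be the group generated by all of these, with $\D_1=\D_2=1$. It is normal in $\pia_n$, since $\pia_n$ permutes the $\pi$-bases and commutes with reversal. Extending automorphisms by $x_n\mapsto x_n$ carries $\D_{n-1}$ into $\D_n$. We must show that $\D_n=\ptor_n$.

\head{A free product of groups of order two}
Let
\[ W=\langle s_0,\dots,s_n\mid s_0^2,\dots,s_n^2\rangle. \]
Setting $x_i=s_0s_i$ exhibits $W$ as $F_n\rtimes\langle s_0\rangle$, where $F_n$ consists of the words of even length and $s_0$ acts as $\iota$. We may therefore identify $\pia_n$ with the group of automorphisms of $W$ that fix $s_0$ and preserve $F_n$. For $v\in F_n$ and $i\ge1$ we have
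\begin{equation}\label{dictionary}
 s_0\cdot v^{-1}s_iv=v^{\rev}x_iv,\qquad s_0\cdot(s_0v)^{-1}s_i(s_0v)=v^{\rev}x_i^{-1}v.
\end{equation}

Let $A$ be the group of automorphisms of $W$ sending each $s_i$ to a conjugate of itself. Its members preserve $F_n$. If $\alpha\in\ptor_n$, then $x_i$ has odd exponent sum in the palindrome $\alpha(x_i)$, which must therefore have the form $v^{\rev}x_i^{\pm1}v$. So $\ptor_n\le A$, by \eqref{dictionary}.

For $w\in\langle s_j\mid j\ne i\rangle$, let $C_i(w)\in A$ send $s_i$ to $w^{-1}s_iw$ and fix the other generators. The map $C_i$ is a homomorphism. For $0\le i,j\le n$ we write
\[ c_{ij}=C_i(s_j)\quad(i\ne j),\qquad c_{ii}=1. \]
The next lemma is classical (compare \cite{Collins,JMM}). We include the usual length argument for completeness.

\begin{lemma}\label{gens}
The group $A$ is generated by the $c_{ij}$.
\end{lemma}

\begin{proof}
For $\alpha\in A$, write $t_i=\alpha(s_i)$ as a reduced word $w_is_iw_i^{-1}$, and put $a_i=w_is_i$. Passing from $\alpha$ to $\alpha c_{ij}$ replaces $t_i$ by $t_jt_it_j$. It suffices to show that $\alpha=1$ if no such move decreases $\sum|w_i|$.

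In that case no $a_j$ is a prefix of $a_i$ with $i\ne j$. Otherwise $w_i=w_js_jv$ as a reduced word, and the new conjugator $t_jw_i=w_jv$ is shorter than $w_i$. Now if a reduced word $g$ does not begin with $a_i$, then the reduced form of $w_i^{-1}g$ does not begin with $s_i$, so the reduced form of $t_ig=a_i(w_i^{-1}g)$ begins with $a_i$. By induction, every non-empty product $t_{i_1}\cdots t_{i_r}$ with consecutive indices distinct begins with $a_{i_1}$. The $t_i$ generate $W$, so each $s_i$ is such a product. This forces $a_i=s_i$ for all $i$, and so $\alpha=1$.
\end{proof}

\head{Three relations}
Fix $i\ge1$ and let $K=\langle x_j\mid j\ne i\rangle$. The homomorphism $C_i$ maps $K$ into $\pia_n$, and by \eqref{dictionary} it sends each $[x_j,x_k]\in K$ with $j\ne k$ to a doubled commutator transvection. These commutators normally generate $[K,K]$ in $K$, so
\begin{equation}\label{comm}
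 C_i(v)\in\D_n\quad\text{for all } v\in[K,K].
\end{equation}

Every member of $A$ is the product of an inner automorphism and an automorphism fixing $s_0$. The latter lies in $\pia_n$, and so normalises $\D_n$. Hence $N=\inn(W)\,\D_n$ is a normal subgroup of $A$, and we define
\[ G=A/N. \]

\begin{lemma}\label{rels}
The following relations hold in $G$:
\begin{enumerate}
\item[\textup{(R1)}] $c_{ij}^2=1$ and $c_{0j}c_{1j}\cdots c_{nj}=1$;
\item[\textup{(R2)}] $[c_{ij},c_{kl}]=1$ if $j=l$, or if $i\notin\{k,l\}$ and $k\notin\{i,j\}$;
\item[\textup{(R3)}] $(c_{ij}c_{ik}c_{il})^2=1$ if $i\notin\{j,k,l\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations $c_{ij}^2=1$ and (R2) visibly hold in $A$, and $c_{0j}\cdots c_{nj}$ is conjugation by $s_j$.

The left side of (R3) is $C_i(d)$, where $d=(s_js_ks_l)^2$. We may assume that $j,k,l$ are distinct, as otherwise $d=1$. Put $x_0=1$, so that $s_as_b=x_a^{-1}x_b$ for all $a,b$. Then
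\[ d=x_j^{-1}x_k\,x_l^{-1}x_j\,x_k^{-1}x_l. \]
All exponent sums in this word vanish, so \eqref{comm} proves (R3) when $i\ge1$.

Suppose $i=0$. Let $\gamma$ be the inner automorphism $w\mapsto d^{-1}wd$, and let $\mu$ be the product of the $C_m(d)$ over all $m\notin\{j,k,l\}$. Since $\mu$ fixes $d$, the automorphism $\mu^{-1}\gamma$ sends $s_a$ to $d^{-1}s_ad$ for $a\in\{j,k,l\}$, and fixes the other generators. By \eqref{dictionary}, it is the separating $\pi$-twist with $(y_1,y_2,y_3)=(x_j,x_k^{-1},x_l)$. Thus $\mu\in N$. We have seen that every factor of $\mu$ other than $C_0(d)$ lies in $N$, so $C_0(d)$ does too.
\end{proof}

\section{Configurations of points on a line}

A tuple $p=(p_0,\dots,p_n)\in\Z^{n+1}$ defines a homomorphism $\rho_p\colon W\to\mathrm{Isom}(\R)$ sending $s_i$ to the reflection in $p_i$. The rule $\rho_{p\cdot\alpha}=\rho_p\circ\alpha$ gives a right action of $A$ on $\Z^{n+1}$. Explicitly, $C_i(w)$ replaces $p_i$ by $\rho_p(w)^{-1}(p_i)$ and leaves the other entries alone. In particular, $c_{ij}$ makes $p_i$ jump over $p_j$ and land at $2p_j-p_i$.

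A \emph{configuration} is a tuple $p\in\Z^{n+1}$, considered up to applying one isometry $t\mapsto\pm t+b$ of $\Z$ to all of its entries. The action of $A$ descends to configurations, where inner automorphisms act trivially. So does $\ptor_n$, because it fixes $s_0$ and the group $\rho_p(F_n)$ of translations is abelian. Therefore $G$ acts on the set of configurations. Put
\[ e=(0,\dots,0,1),\qquad H=\langle c_{ij}\mid j\ne n\rangle\le G. \]
The following theorem is proved in Section~4, using only Lemmas~\ref{gens} and~\ref{rels}.

\begin{theorem}\label{stab}
Every element of $G$ that fixes the configuration $e$ lies in $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\ptor_n=\D_n$ for all $n\ge1$, by induction. Both groups are trivial when $n=1$, so let $n\ge2$ and $\alpha\in\ptor_n$.

Let $B\le A$ be generated by the $c_{ij}$ with $i\ne0$ and $j\ne n$. By (R1), the image of $B$ in $G$ is $H$. Since $\alpha$ fixes $e$, Theorem~\ref{stab} gives $\alpha=\beta\gamma\delta$ with $\beta\in B$, $\gamma\in\inn(W)$ and $\delta\in\D_n$. Here $\gamma$ fixes $s_0$, because $\alpha$, $\beta$ and $\delta$ do. The centraliser of $s_0$ in $W$ is $\{1,s_0\}$, so $\gamma$ is $1$ or $c_{10}\cdots c_{n0}$, and both lie in $B$. Replacing $\alpha$ by $\alpha\delta^{-1}$, we may thus assume that $\alpha\in B$.

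Each generator of $B$ preserves $W'=\langle s_0,\dots,s_{n-1}\rangle$ and conjugates $s_n$ by an element of $W'$, so the same is true of $\alpha$. Hence $\alpha$ preserves $F_{n-1}=W'\cap F_n$, and by \eqref{dictionary} we have
\[ \alpha(x_n)=v^{\rev}x_n^{\pm1}v\quad\text{for some } v\in F_{n-1}. \]
Abelianising shows that the sign is $+$ and that $v\in[F_{n-1},F_{n-1}]$. So $C_n(v)\in\D_n$, by \eqref{comm}. Finally, $C_n(v)^{-1}\alpha$ fixes $x_n$ and restricts on $F_{n-1}$ to a member of $\ptor_{n-1}=\D_{n-1}$. Therefore $\alpha\in\D_n$.
\end{proof}

\section{Folding the line}

In this section we work in $G$ and prove Theorem~\ref{stab}. We shall attach a coset $\theta(p)\in G/H$ to each configuration $p$ in the orbit $\Omega=e\cdot G$, by folding $p$ down to $e$.

\head{Coincident points}
For $j\ne k$, let
\[ U_{jk}=\langle c_{ij}c_{ik}\mid 0\le i\le n\rangle. \]
Taking $i=j$ and $i=k$ shows that $U_{jk}$ contains $c_{jk}$ and $c_{kj}$. For a configuration $p$, let $U(p)$ be generated by the groups $U_{jk}$ with $p_j=p_k$. Note that $U(p)$ fixes $p$. The next lemma is the only place where (R3) is used.

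\begin{lemma}\label{normal}
If $m\notin\{j,k\}$, then every $c_{ml}$ normalises $U_{jk}$.
\end{lemma}

\begin{proof}
We may assume that $l\ne m$. Write $u_i=c_{ij}c_{ik}$. By (R1) and (R2),
\[ 1=\Big(\prod_i c_{ij}\Big)\Big(\prod_i c_{ik}\Big)=u_k\Big(\prod_{i\ne j,k}u_i\Big)u_j, \]
so $U_{jk}$ is generated by the $u_i$ with $i\ne l$. The involution $c_{ml}$ commutes with $u_i$ for $i\notin\{l,m\}$ by (R2), and conjugates $u_m$ to $u_m^{-1}$ by (R3).
\end{proof}

\head{Folds}
A \emph{fold of $p$ at $j$} is one of the two elements
\[ f=\prod_{i\in I}c_{ij},\qquad\text{where } I=\{i\mid p_i<p_j\}\ \text{ or }\ I=\{i\mid p_i>p_j\}. \]
Thus $p\cdot f$ is obtained by reflecting all the points on one side of $p_j$ to the other side. Coincident points remain coincident, so $U(p)\le U(p\cdot f)$. We call the fold \emph{proper} if $p$ has points strictly on both sides of $p_j$. A proper fold strictly decreases the diameter $\max_ip_i-\min_ip_i$.

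Folds at the same position nearly agree:
\begin{equation}\label{same}
 f^{-1}f'\in U(p)\quad\text{if $f$ and $f'$ are folds of $p$ at $j$ and $k$, and $p_j=p_k$.}
\end{equation}
Indeed, by (R1) the two folds at $k$ differ by the product of the $c_{ik}$ with $p_i=p_k$, which lies in $U(p)$. So we may assume that $f$ and $f'$ use the same set $I$, and then $f^{-1}f'=\prod_{i\in I}c_{ij}c_{ik}\in U(p)$ by (R2). In particular, a fold that is not proper lies in $U(p)$, since one of the two folds at that index is the empty product.

For $p\in\Omega$, the differences $p_i-p_j$ generate $\Z$, and $p_i-p_0$ is odd exactly when $i=n$; both properties hold for $e$ and are preserved by jumps. If $p\in\Omega$ has no proper fold, then it occupies only two positions, and these properties force $p=e$. So any $p\in\Omega$ can be taken to $e$ by a sequence of proper folds $f_1,\dots,f_r$, where $f_t$ is a fold of $p\cdot f_1\cdots f_{t-1}$. We call the product $f_1\cdots f_r$ a \emph{reduction} of $p$. The only reduction of $e$ is the empty product.

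\begin{lemma}\label{loops}
If $g$ is a reduction of $p\in\Omega$ and $u\in U(p)$, then $ugH=gH$.
\end{lemma}

\begin{proof}
It suffices to treat $u\in U_{jk}$, where $p_j=p_k$. These two points coincide throughout the reduction. So for each fold $f=\prod_{i\in I}c_{il}$ occurring in it, the set $I$ contains both of $j,k$ or neither. By (R1) we also have $f=\prod_{i\notin I}c_{il}$. One of these two expressions involves only factors $c_{il}$ with $i\notin\{j,k\}$, so $f$ normalises $U_{jk}$ by Lemma~\ref{normal}. Hence $g^{-1}ug\in U_{jk}$. At the end of the reduction we have $e_j=e_k$, so neither $j$ nor $k$ is $n$, and $U_{jk}\le H$.
\end{proof}

\begin{prop}\label{unique}
For $p\in\Omega$, the coset $\theta(p)=gH$ is the same for all reductions $g$ of $p$.
\end{prop}

\begin{proof}
We induct on the diameter, the case $p=e$ being clear. Let $f$ and $f'$ be proper folds of $p$ at $j$ and $k$. By induction, all reductions beginning with $f$ give one coset, which we denote by $[f]$. We must show that $[f]=[f']$.

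It is enough to find products $h$ and $h'$ of successive proper folds of $p$, beginning with $f$ and $f'$ respectively, such that
\begin{equation}\label{meet}
 h^{-1}h'\in U(q),\quad\text{where } q=p\cdot h.
\end{equation}
For then $p\cdot h'=q$, and Lemma~\ref{loops} gives $[f']=h'\theta(q)=h\theta(q)=[f]$.

If $p_j=p_k$, we take $h=f$ and $h'=f'$, and apply \eqref{same}.

Otherwise we may suppose that $p_j<p_k$. By the previous case we are free to choose the side reflected by each fold, so let $f$ reflect the points to the left of $p_j$, and let $f'$ reflect those to the right of $p_k$. After either one, continue to fold inwards at $j$ or $k$ as long as some point lies outside the interval $J=[p_j,p_k]$. These folds do not move $p_j$ or $p_k$. They are proper, so the process stops. Let $h$ and $h'$ be the two resulting products. By (R2), we can collect their factors to write
\[ h=\prod_{i\ne j,k}C_i(w_i),\qquad h'=\prod_{i\ne j,k}C_i(w_i'),\qquad w_i,w_i'\in\langle s_j,s_k\rangle. \]

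Through $\rho_p$, the infinite dihedral group $\langle s_j,s_k\rangle$ acts on $\R$ with fundamental domain $J$. That is, each orbit meets $J$ exactly once, interior points of $J$ have trivial stabiliser, and the endpoints have stabilisers $\langle s_j\rangle$ and $\langle s_k\rangle$. Both $w_i^{-1}$ and $(w_i')^{-1}$ take $p_i$ into $J$, so both take it to $q_i$, and $w_i^{-1}w_i'$ fixes $q_i$. Consequently $C_i(w_i^{-1}w_i')$ is trivial, or equals $c_{ij}$ with $q_i=q_j$, or equals $c_{ik}$ with $q_i=q_k$. In each case it lies in $U(q)$. The product of these elements is $h^{-1}h'$, which proves \eqref{meet}.
\end{proof}

\head{The stabiliser of $e$}
It remains to observe that folding at $j$ erases the effect of a jump over $p_j$.

\begin{proof}[Proof of Theorem~\ref{stab}]
We claim that
\begin{equation}\label{equivariant}
 \theta(p)=g\,\theta(p\cdot g)\quad\text{for all } p\in\Omega \text{ and } g\in G.
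\end{equation}
This holds when $g\in U(p)$ by Lemma~\ref{loops}, and when $g$ is a proper fold of $p$ by Proposition~\ref{unique}. Hence it holds for every fold of $p$.

By Lemma~\ref{gens}, it suffices to prove \eqref{equivariant} for $g=c_{ij}$ and all $p\in\Omega$. If $p_i=p_j$, then $c_{ij}\in U(p)$ and we are done. Otherwise, let $f$ be the fold of $p$ at $j$ that reflects the side containing $p_i$. Then $f=c_{ij}f'$, where $f'$ is the fold of $p\cdot c_{ij}$ at $j$ that reflects the same side. Therefore
\[ \theta(p)=f\,\theta(p\cdot f)=c_{ij}\,f'\,\theta\big((p\cdot c_{ij})\cdot f'\big)=c_{ij}\,\theta(p\cdot c_{ij}), \]
which proves the claim.

Finally, $\theta(e)=H$. If $e\cdot g=e$, then \eqref{equivariant} gives $H=gH$, so $g\in H$.
\end{proof}

\end{document}
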